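\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sign}{sign}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Monodromy of QHD smoothings]{The topological monodromy of rational homology disk smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monodromy of a rational homology disk smoothing of a normal surface singularity other than \(\frac14(1,1)\) has infinite order in the topological mapping class group of the Milnor fiber, and hence in the smooth one. More precisely, for rational homology disk smoothings and for \(\mathbb{Q}\)-Gorenstein smoothings of quotient singularities, a nonzero power of the monodromy is topologically pseudo-isotopic to the identity exactly when the canonical index is at most two. The obstruction is the growth of a signature invariant of mapping tori, twisted by the character of the canonical cover. We compute its growth rate from the Seifert invariants and prove that it is positive. As an application, we give a degeneration of Godeaux surfaces whose monodromy has finite order up to homotopy, but which has no topological filling after any finite base change.
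\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A smoothing \(\pi\colon\mathcal{V}\to\mathbb{D}\) of a normal complex surface singularity \((V,0)\) has a Milnor fiber \(F\), bounded by the link \(Y\), and a \emph{monodromy} \(\varphi\in\pi_0\Diff(F,\partial F)\). If \(\pi\) admits a simultaneous resolution after a finite base change, then \(\varphi\) has finite order. By Brieskorn~\cite{Brieskorn} and Artin~\cite{Artin}, this happens for rational double points and, more generally, on the Artin component of a rational singularity. For other smoothings the order of \(\varphi\) is hard to determine, because its action on homology often has finite order. The extreme case is a \emph{rational homology disk smoothing} (QHD smoothing), for which \(F\) has the rational homology of a point. Wahl~\cite{Wahl} gave the first examples. The singularities admitting one are now classified, by work of Stipsicz--Szab\'o--Wahl~\cite{SSW}, Bhupal--Stipsicz~\cite{BS}, Fowler~\cite{Fowler}, Beke--Park--Shin--Stipsicz~\cite{BPSS}, and Park--Shin~\cite{PS1,PS2}.

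For an equivariant smoothing of a weighted homogeneous singularity, a power of \(\varphi\) is a Dehn twist along the Seifert manifold \(Y\). Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz~\cite[Question~1]{KLMM1} asked when a boundary Dehn twist has infinite order. Using Seiberg--Witten theory for families, they treated symplectic fillings with \(b^+>0\), and with them nonrational singularities~\cite{KLMM1,KLMM2}. Kang--Park--Taniguchi~\cite{KPT} treated positive definite fillings of Seifert integral homology spheres. Neither setting includes QHD smoothings. The symplectic monodromy in the cyclic QHD case is studied by Adaloglou--Bargall\'o i G\'omez--Hauber~\cite{ABH}. In the topological category, Orson--Powell~\cite{OP} proved that the boundary twist is trivial when the filling is simply connected and \(Y\) is a rational homology sphere.

We show that for QHD smoothings the monodromy is, with one exception, already of infinite order as a homeomorphism. The proof uses the canonical cover and the \(G\)-signature theorem, and no gauge theory. A homeomorphism \(\psi\) of a compact manifold \(X\) is \emph{pseudo-isotopic to the identity} if some homeomorphism of \(X\times[0,1]\) restricts to the identity on \(X\times\{0\}\cup\partial X\times[0,1]\) and to \(\psi\) on \(X\times\{1\}\). Such homeomorphisms form a group, which contains those isotopic to the identity relative to the boundary. All pseudo-isotopies below are topological.

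\begin{maintheorem}[Order of the monodromy]\label{main:order}
Let \((V,0)\) be a nonsmooth normal surface germ of canonical index \(r\). Suppose that \(\pi\) is a QHD smoothing of \((V,0)\), or that \((V,0)\) is a quotient singularity and \(\pi\) is a \(\mathbb{Q}\)-Gorenstein smoothing. Then a nonzero power of \(\varphi\) is pseudo-isotopic to the identity if and only if \(r\le2\).

In particular, the monodromy of every QHD smoothing of a singularity other than \(\frac14(1,1)\) has infinite order in both \(\pi_0\Homeo(F,\partial F)\) and \(\pi_0\Diff(F,\partial F)\).
\end{maintheorem}

\begin{proof}
The case \(r\le2\) is Proposition~\ref{prop:index-two}. Let \(r\ge3\). By Proposition~\ref{prop:twists}, a nonzero power of \(\varphi\) is isotopic to a nonempty product \(\prod_j\tau_j^{k_j}\), with all \(k_j>0\), of twists along disjoint links \(Y_j\). Their canonical characters extend to one character \(\kappa\) of \(F\). Theorem~\ref{thm:positive} gives \(R(Y_j,\kappa)>0\) for every \(j\). The character extends to the double of \(F\), and a pseudo-isotopy would extend to the double by the identity. Theorem~\ref{main:twist} below excludes this. The last assertion follows from Theorem~\ref{thm:structure}, by which \(\frac14(1,1)\) is the only singularity of index at most two with a QHD smoothing.
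\end{proof}

For \(r\ge3\), the same proof applies after taking the connected sum of \(F\) with any closed oriented four-manifold, so the order remains infinite after stabilization. For \(r=2\), we do not decide whether a power of \(\varphi\) is isotopic to the identity. The method also says nothing about simply connected Milnor fibers, and so does not bear on the conjecture of~\cite{KLMM2} for hypersurfaces.

\subsection{Twists and characters}\label{sec:intro-twists}

An action of \(\mathbb{R}/\mathbb{Z}\) on a closed three-manifold \(Y\) defines the twist \(\tau(y,s)=(s\cdot y,s)\) of \(Y\times[0,1]\). It extends by the identity to any four-manifold containing this collar. Put \(\ee(x)=e^{2\pi ix}\). Let \(B_k\) be the Bernoulli polynomials, let \(\overline B_k(x)=B_k(x-\lfloor x\rfloor)\), and let \(\saw{x}\) equal \(\overline B_1(x)\) for \(x\notin\mathbb{Z}\) and zero for \(x\in\mathbb{Z}\). For coprime \(n,b\) and real \(\beta\), define
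\[
S(n,b;\beta)=n\sum_{v\bmod n}\saw{\frac vn}\overline B_2\left(\frac{\beta-bv}{n}\right).
\]
We write \(b^*\) for the inverse of \(b\) modulo \(n\), with \(0<b^*<n\). To a character \(\chi\) of \(H_1(Y,\mathbb{Z})\) we attach a number \(R(Y,\chi)\) for the following two kinds of links.

\begin{enumerate}
\item[(L)] \(Y=S^3/\mu_n(1,b)\), with the circle action induced by the scalars. If \(\chi\) has value \(\ee(\beta/n)\) on the generator \((\ee(1/n),\ee(b/n))\), put
\[
R(Y,\chi)=S(n,b;\beta)+S(n,b^*;b^*\beta).
\]
\item[(S)] \(Y\) has Seifert data \((d;(n_1,a_1),\ldots,(n_t,a_t))\) over \(\mathbb{P}^1\), with \(t\ge3\) and \(e=d-\sum_ia_i/n_i>0\), and carries the effective circle action; see Section~\ref{sec:seifert}. If \(\chi\) has value \(\ee(\beta_0)\) on a regular orbit and \(\ee(\beta_i/n_i)\) on the \(i\)-th exceptional orbit, put
\[
R(Y,\chi)=-\frac23e\,\overline B_3(\beta_0)+\sum_{i=1}^tS(n_i,a_i^*;\beta_i).
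\]
\end{enumerate}

\begin{maintheorem}[Character obstruction]\label{main:twist}
Let \(X\) be a closed oriented topological four-manifold, and let \(\chi\) be a character of \(\pi_1(X)\) of finite order. Let \(Y_j\times[0,1]\subset X\) be finitely many disjoint orientation-preserving embeddings, with each \(Y_j\) of type \textup{(L)} or \textup{(S)}, and let \(\tau_j\) be the corresponding twists. If the integers \(k_j\) satisfy
\[
\sum_jk_jR(Y_j,\chi)\ne0,
\]
then no nonzero power of \(\prod_j\tau_j^{k_j}\) is pseudo-isotopic to the identity.
\end{maintheorem}

Up to a universal nonzero factor, this sum is the growth rate of the Atiyah--Singer \(\rho\)-invariant~\cite[Section~7]{AS} along the mapping tori of the powers. Signature invariants of mapping tori were studied by Neumann~\cite{Neumann}, and as invariants of surface mapping classes by Cochran--Harvey--Horn~\cite{CHH}. The conversion of fixed point terms into Dedekind-type sums follows the method of Hirzebruch--Zagier~\cite{HZ}. Since \(R(Y,\chi^{-1})=-R(Y,\chi)\), the obstruction vanishes on characters of order at most two. This accounts for the bound in Theorem~\ref{main:order}.

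\subsection{The filling-in problem}

Friedman~\cite{Friedman} constructed a degeneration of quintic surfaces with trivial homological monodromy which cannot be filled in holomorphically after a base change. One may ask instead for a smooth or a topological filling, meaning an extension of the family over the punctured disk to a fiber bundle over the disk. When the fibers are simply connected and the homological monodromy is trivial, a topological filling exists by Perron~\cite{Perron} and Quinn~\cite{Quinn}. You--Zhang~\cite{YZ} found families with a topological filling but no smooth one; their obstruction takes values in \(\mathbb{Z}/2\) and vanishes after a further double cover of the base. Krannich--Kupers~\cite{KK} used surgery theory to construct diffeomorphisms of closed four-manifolds which are homotopic but not pseudo-isotopic to the identity. The next theorem realizes this behavior by an algebraic degeneration, for all powers at once.

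\begin{maintheorem}[A degeneration without topological fillings]\label{main:godeaux}
For small \(t\ne0\), the surfaces
\[
X_t=\{x_1^3x_3x_4+x_2^5+x_3^5+x_4^5+tx_1^5=0\}/\mu_5(1,2,3,4)
\]
are smooth Godeaux surfaces. A positive power of the monodromy around \(t=0\) is homotopic to the identity, but no nonzero power is pseudo-isotopic to the identity. Hence the family has no topological filling after any finite base change.
\end{maintheorem}

\subsection*{Organization of the paper}

Section~\ref{sec:smoothings} recalls the structure of the smoothings and writes their monodromies as twists. Section~\ref{sec:signatures} proves Theorem~\ref{main:twist}. Section~\ref{sec:canonical} evaluates the obstruction at the canonical character. Section~\ref{sec:index-two} treats index at most two, and Section~\ref{sec:godeaux} proves Theorem~\ref{main:godeaux}.

\section{Properties of the smoothings}\label{sec:smoothings}

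We fix the conventions for links and collect the results on smoothings that we need.

\subsection{Seifert invariants and numerical identities}\label{sec:seifert}

Consider a noncyclic rational weighted homogeneous singularity. Its minimal good resolution has a central curve of square \(-d\) and \(t\ge3\) arms. Read from the center, the \(i\)-th arm has negative continued fraction \(n_i/a_i=[b_{i1},\ldots,b_{i\ell_i}]\). Put
\[
e=d-\sum_i\frac{a_i}{n_i},\qquad \eta=t-2-\sum_i\frac1{n_i},\qquad \alpha=\frac{\eta}{e}.
\]
The link is a circle orbibundle of degree \(-e\), and its base orbifold has canonical degree \(\eta\). Near the \(i\)-th exceptional orbit, \(V\setminus\{0\}\) is the quotient of \(\mathbb{C}^*\times\mathbb{D}\) by
\begin{equation}\label{eq:chart}
(w,z)\longmapsto\bigl(\ee(1/n_i)w,\ \ee(a_i^*/n_i)z\bigr),
\end{equation}
and the effective \(\mathbb{C}^*\)-action scales \(w\). Denote the positively oriented regular orbit in \(Y\) by \(h\), and the exceptional orbits by \(h_i\).

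\begin{theorem}[Park--Shin \cite{PS1,PS2}]\label{thm:structure}
Let \(\pi\) be a QHD smoothing of a nonsmooth normal surface germ \((V,0)\) of index \(r\). Then \((V,0)\) is rational and weighted homogeneous, and \(\pi\) is the quotient of an equivariant smoothing of the canonical cover. Moreover, \(\pi\) is a finite base change of a \(\mathbb{C}^*\)-equivariant smoothing whose parameter has positive weight.

If \((V,0)\) is cyclic, then it is \(\frac1{p^2}(1,pq-1)\), with \(0<q<p\) coprime, and \(r=p\). Otherwise \(t\in\{3,4\}\), \(r\ge3\), \(0\le\alpha<1\), and
\begin{equation}\label{eq:identities}
d+\sum_{i,j}(b_{ij}-3)=7-t,\qquad \sum_i\frac{a_i^*}{n_i}+\eta\alpha=t-2.
\end{equation}
If \(t=4\), the arms can be ordered so that \(a_1=a_2=a_3=1\) and \((n_1,n_2,n_3)\) is \((3,3,3)\), \((2,4,4)\), or \((2,3,6)\). In these cases \(n_4\ge7\), \(n_4\ge5\), and \(n_4\ge3\), respectively.
\end{theorem}

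The first paragraph is \cite[Theorem~10.1 and Corollary~10.2]{PS1} together with \cite[Section~3.2]{PS2}. For the second, see the classification theorem, Corollary~5.4, the proof of Proposition~8.4, and Table~2 in~\cite{PS2}. The graphs are those of Bhupal--Stipsicz~\cite{BS}.

\subsection{The canonical character}

Let \(\Omega\) be a multivalued two-form on \(V\setminus\{0\}\) such that \(\Omega^r\) generates \(\omega_V^{[r]}\). Continuation along a loop \(\gamma\) multiplies \(\Omega\) by a root of unity, which we denote by \(\kappa(\gamma)^{-1}\). We call \(\kappa\) the \emph{canonical character} of the link. It does not depend on the generator, since units have \(r\)-th roots.

For \(\frac1n(1,b)\) with coordinates \(u,v\), take \(\Omega=du\wedge dv\). In the notation of type (L), the character \(\kappa\) then has
\begin{equation}\label{eq:kappa-lens}
\beta=-1-b,\qquad b^*\beta\equiv-1-b^*\pmod n.
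\end{equation}
For type (S), choose \(\Omega^r\) homogeneous, say of degree \(k\). It trivializes an orbifold line bundle of degree \(ke+r\eta\), so \(k=-r\alpha\). In the chart \eqref{eq:chart} we therefore have \(\Omega=f(z)w^{-\alpha}\,d\log w\wedge dz\) with \(f(0)\ne0\). Thus \(\kappa\) has
\begin{equation}\label{eq:kappa-seifert}
\beta_0=\alpha,\qquad \beta_i=\alpha-a_i^*.
\end{equation}

\subsection{The monodromy as a product of twists}

All collars of links are parametrized compatibly with the complex orientations.

\begin{proposition}\label{prop:twists}
Let \(\pi\) be as in Theorem~\ref{main:order}. Then \(\kappa\) extends to a character of \(\pi_1(F)\) with values in \(\mu_r\), and the following hold.
\begin{enumerate}
\item If \(\pi\) is a QHD smoothing of a noncyclic singularity, then a nonzero power of \(\varphi\) is isotopic to a positive power of the twist in a collar of \(\partial F\).
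\item If \((V,0)\) is a quotient singularity of index \(p\ge2\), then \(\pi_1(F)\cong\mathbb{Z}/p\). A nonzero power of \(\varphi\) is isotopic to \(\prod_{j=1}^{\ell}\tau_j^{k_j}\), where \(\ell\ge1\), all \(k_j>0\), and the \(\tau_j\) are twists along disjoint copies of the link of some \(\frac1{p^2}(1,pq-1)\). On each copy, \(\kappa\) restricts to the canonical character.
\end{enumerate}
\end{proposition}

\begin{proof}
A generator of \(\omega_V^{[r]}\) lifts to a generator of \(\omega_{\mathcal{V}/\mathbb{D}}^{[r]}\). Its \(r\)-th root on \(F\) defines the extension of \(\kappa\).

Suppose first that a circle acts on \(\mathcal{V}\) with positive weights, and with weight \(k>0\) on the parameter. Choose an invariant Milnor ball. The action trivializes the \(k\)-fold cover of the Milnor fibration. On the boundary, this trivialization differs from the one extending over \(\mathbb{D}\) by a loop of diffeomorphisms of \(Y\). Letting the parameter tend to zero deforms this loop to the circle action on \(Y\). Hence \(\varphi^k\) is isotopic to the twist of that action or to its inverse, where the sign depends only on conventions; compare \cite[Proposition~2.14]{KLMM1}. A finite base change replaces \(\varphi\) by a positive power. With Theorem~\ref{thm:structure}, this proves (1).

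In case (2), by Koll\'ar--Shepherd-Barron~\cite[Section~3]{KSB}, the singularity is \(\{xy=z^{\ell p}\}/\mu_p(1,-1,q)\) and \(\pi\) is the quotient of an equivariant smoothing of this hypersurface. The Milnor fiber of the hypersurface is simply connected, so \(\pi_1(F)\cong\mathbb{Z}/p\). The singularity has a crepant partial resolution with \(\ell\) singular points, each of type \(\frac1{p^2}(1,pq-1)\). By Behnke--Christophersen~\cite{BC}, after a finite base change \(\pi\) is the blow-down of a \(\mathbb{Q}\)-Gorenstein smoothing of this partial resolution, with the same nonzero fibers.

Outside the Milnor balls of the \(\ell\) points, the new family is a smooth fiber bundle over the disk. Its monodromy is thus the product of the local monodromies. The \(j\)-th local smoothing is
\[
\{xy=z^p+t^{k_j}\}/\mu_p(1,-1,q),\qquad k_j\ge1.
\]
For \(k_j=1\) it is equivariant for the weights \((p,p,2,2p)\) on \((x,y,z,t)\). Since \((x,y,z)=(u^p,v^p,uv)\) on the central fiber, these weights induce the scalar action on the link. The preceding argument applies at every point with the same sign, and gives the product formula. Finally, the modification of the total space is small. The generator of \(\omega_{\mathcal{V}/\mathbb{D}}^{[p]}\) therefore pulls back to a generator at each of the \(\ell\) points, which proves the assertion about \(\kappa\).
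\end{proof}

\section{Signatures of mapping tori}\label{sec:signatures}

We compare the mapping torus of a twist with a bundle over \(S^2\) with fiber \(Y\), and evaluate the latter by the \(G\)-signature theorem.

\subsection{The obstruction}

Fix \(r\), and regard characters with values in \(\mu_r\) as flat line bundles. For a compact oriented topological six-manifold \(P\) with such a character \(\chi\), let \(\sign_\chi(P)\) be the signature of \(i\) times the skew-Hermitian intersection form on \(H_3(P,\mathbb{C}_\chi)\). It is additive under gluing along closed boundary components, and is a bordism invariant of closed manifolds. The oriented topological bordism groups of \(B\mu_r\) in degrees five and six are torsion. Consequently there is a unique rational invariant \(\rho(Z,\chi)\) of closed oriented topological five-manifolds which is additive under disjoint union and satisfies
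\begin{equation}\label{eq:rho}
\rho(\partial P,\chi)=\sign_\chi(P);
\end{equation}
see \cite[Section~7]{AS} and \cite[Chapter~14]{Wall}.

For \(Y\) of type (L) or (S) and \(N\in\mathbb{Z}\), put
\[
Z_N(Y)=(Y\times D^2)\cup_{\gamma_N}(Y\times D^2),\qquad \gamma_N(y,\theta)=((N\theta)\cdot y,\theta),\quad\theta\in\mathbb{R}/\mathbb{Z}.
\]

\begin{proposition}\label{prop:bundle}
Let \(\chi\) be a character of \(H_1(Y,\mathbb{Z})\). There is an integer \(m>0\) such that the \(m\)-fold circle action lifts to the flat bundle \(\chi\). For \(N\in m\mathbb{Z}\), the character therefore extends to \(Z_N(Y)\), and
\[
\rho(Z_N(Y),\chi)=\pm4N\,R(Y,\chi)+O(1).
\]
The sign depends only on orientation conventions, and the error is bounded independently of \(N\).
\end{proposition}

The proposition is proved in Section~\ref{sec:fixed-points}.

\begin{proof}[Proof of Theorem~\ref{main:twist}]
Let \(\chi\) take values in \(\mu_r\), and put \(\psi=\prod_j\tau_j^{k_j}\). Let \(N\) range over the positive common multiples of the integers \(m\) attached to the \(Y_j\). Then \(\psi^N\) lifts to the flat bundle \(\chi\), with the lift equal to the identity outside the collars. Thus \(\chi\) extends to the mapping torus \(T_N\) of \(\psi^N\). We claim that
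\begin{equation}\label{eq:growth}
\rho(T_N,\chi)=\pm4N\sum_jk_jR(Y_j,\chi)+O(1).
\end{equation}

Let \(X^\circ\) be the complement of the open collars. The map
\[
(y,s,\theta)\longmapsto((k_jNs\theta)\cdot y,s,\theta),\qquad 0\le\theta\le1,
\]
identifies the mapping torus of the \(j\)-th collar with \(Y_j\times[0,1]\times S^1\). It is the identity at \(s=0\) and \(\gamma_{k_jN}\) at \(s=1\). Hence \(T_N\) is obtained from \(X^\circ\times S^1\) by identifying, for each \(j\), the two boundary copies of \(Y_j\times S^1\) through \(\gamma_{k_jN}\).

Let \(A_N\) be obtained from \(X^\circ\times S^1\) by filling each of these two boundary copies with \(Y_j\times D^2\), one by the identity and the other by \(\gamma_{k_jN}\). Attaching \(Y_j\times D^2\times[0,1]\) along \(Y_j\times S^1\times[0,1]\), for each \(j\), gives a cobordism from \(T_N\) to \(A_N\). In turn, \(A_N\) is the fiber sum of \(A_0\) with the bundles \(Z_{\pm k_jN}(Y_j)\), with the same sign for every \(j\). Attaching \(Y_j\times D^2\times[0,1]\) along \(Y_j\times D^2\times\{0,1\}\) gives a cobordism from the disjoint union of these manifolds to \(A_N\).

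All gluing maps lift to the flat bundle, so \(\chi\) extends over both cobordisms. Each is assembled from a fixed number of pieces, and the homotopy types of the pieces and their intersections do not depend on \(N\). By the Mayer--Vietoris sequence their twisted Betti numbers, and hence their signatures, are bounded. Now \eqref{eq:rho} and Proposition~\ref{prop:bundle} give \eqref{eq:growth}.

Suppose that \(\Psi\) is a pseudo-isotopy from the identity to \(\psi^N\). Its mapping torus is a cobordism from \(X\times S^1\) to \(T_N\), and the inclusion of either end is a homotopy equivalence. So \(\chi\) extends over it, and its intersection form is zero. Hence \(\rho(T_N,\chi)=\rho(X\times S^1,\chi')\) for one of the finitely many characters \(\chi'\) with values in \(\mu_r\). If a nonzero power of \(\psi\) were pseudo-isotopic to the identity, this would hold for arbitrarily large \(N\), contrary to \eqref{eq:growth}.
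\end{proof}

\subsection{Finite Fourier sums}

For \(x\notin\mathbb{Z}\), let \(C_k(x)\) be the \(k\)-th derivative of \(y\mapsto\coth(y+\pi ix)\) at \(y=0\).

\begin{lemma}\label{lem:fourier}
Let \(m,n\) be positive integers, let \(b\) be prime to \(n\), and let \(m\beta\in\mathbb{Z}\). Then
\begin{align}
\sum_{l=1}^{m-1}\ee(-l\beta)\,C_2\Bigl(\frac lm\Bigr)&=\frac83m^3\,\overline B_3(\beta),\label{eq:fourier-center}\\
\sum_{\substack{l\bmod mn\\ n\nmid l}}\ee\Bigl(-\frac{l\beta}n\Bigr)C_1\Bigl(\frac l{mn}\Bigr)C_0\Bigl(\frac{bl}n\Bigr)&=4m^2n\,S(n,b;\beta).\label{eq:fourier-arm}
\end{align}
\end{lemma}

\begin{proof}
For \(0\le j<M\), expansion in geometric series gives
\[
\sum_{l=0}^{M-1}\ee\Bigl(-\frac{jl}M\Bigr)\coth\Bigl(y+\frac{\pi il}M\Bigr)=\frac{2Me^{2jy}}{e^{2My}-1}+M\delta_{j,0}.
\]
Subtract the term \(\coth y=y^{-1}+y/3+O(y^3)\), and expand the right side in Bernoulli polynomials. The coefficient of \(y^2\) gives \eqref{eq:fourier-center}. The coefficient of \(y\) gives, for every integer \(j\),
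\begin{equation}\label{eq:fourier-one}
\sum_{l=1}^{M-1}\ee\Bigl(-\frac{jl}M\Bigr)C_1\Bigl(\frac lM\Bigr)=2M^2\,\overline B_2\Bigl(\frac jM\Bigr)-\frac13.
\end{equation}
For \(nx\in\mathbb{Z}\), the sum \(2\sum_{v\bmod n}\saw{v/n}\ee(vx)\) equals \(C_0(x)\) if \(x\notin\mathbb{Z}\), and zero otherwise. Substitute it for \(C_0\) in \eqref{eq:fourier-arm}; the summation then extends to all \(0<l<mn\). Apply \eqref{eq:fourier-one} with \(M=mn\) and \(j=m(\beta-bv)\). The constant \(-1/3\) contributes nothing, since \(\sum_v\saw{v/n}=0\).
\end{proof}

\subsection{The fixed point calculation}\label{sec:fixed-points}

We use the \(G\)-signature theorem \cite[Theorem~6.12]{AS} in the following form. Let \(g\) be an orientation-preserving diffeomorphism of finite order of a closed oriented six-manifold. Suppose that the normal bundle of each fixed component \(M\) is a sum of complex line bundles with Chern classes \(y_k\), on which \(g\) acts by \(\ee(x_k)\). Up to a universal sign, the \(g\)-signature equals
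\begin{equation}\label{eq:g-signature}
\Lambda(g)=\sum_M\int_ML(M)\prod_k\coth(y_k+\pi ix_k),
\end{equation}
where \(L(M)\) is the Hirzebruch class and \(M\) has the orientation induced by those of its normal bundle and the ambient manifold.

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
We first write \(Y=\partial Q/\Gamma\), where \(Q\) is a compact smooth four-manifold with commuting actions of a finite group \(\Gamma\) and the circle \(\mathbb{R}/m\mathbb{Z}\). The group \(\Gamma\) will act freely on \(\partial Q\), and \(\chi\) will be a character of \(\Gamma\).

For type (L), take \(Q=D^4\), \(\Gamma=\mu_n\), and \(m=1\). For type (S), the base orbifold has a finite Galois cover by a smooth curve, since \(t\ge3\); see \cite[Section~2]{Scott}. Pull this cover back to \(Y\), and intersect its group with \(\ker\chi\). We obtain a finite Galois cover \(Y'\to Y\) with group \(\Gamma\). Let \(m\) be the order of \(h\) in \(\Gamma\). The lifted circle \(\mathbb{R}/m\mathbb{Z}\) acts freely on \(Y'\), with quotient a smooth curve \(C\). The covering has degree \(m\) on fibers and \(|\Gamma|/m\) on the base, so \(Y'\to C\) has degree
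\[
e'=-e|\Gamma|/m^2.
\]
Let \(Q\) be the associated disk bundle.

For \(N=mN'\), let \(Q_N\to S^2\) be the bundle with fiber \(Q\) obtained by clutching with \(N'\) times the circle action. Then \(Z_N(Y)=\partial Q_N/\Gamma\), and \(b_3(Q_N)\) is bounded independently of \(N\). Some number of copies of \(\partial Q_N\) bounds a smooth free \(\Gamma\)-manifold. Glue this manifold to as many copies of \(Q_N\), apply \eqref{eq:g-signature}, and project to the character \(\chi\). The identity element contributes zero in dimension six. By \eqref{eq:rho},
\begin{equation}\label{eq:rho-fixed}
\rho(Z_N(Y),\chi)=\pm\frac1{|\Gamma|}\sum_{g\ne1}\overline{\chi(g)}\,\Lambda(g)+O(1),
\end{equation}
where \(\Lambda(g)\) is computed on \(Q_N\). The circle acts trivially on the fixed set \(Q^g\), so the fixed set in \(Q_N\) is \(Q^g\times S^2\). The clutching adds \(N'u\) to the Chern class of each normal line on which the circle has weight one, where \(u\) generates \(H^2(S^2,\mathbb{Z})\).

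For type (L), the set \(Q^g\) is the origin. If \(g=(\ee(x),\ee(x'))\), then
\[
\Lambda(g)=N\bigl(C_1(x)C_0(x')+C_0(x)C_1(x')\bigr).
\]
Apply \eqref{eq:fourier-arm} with \(m=1\) to each summand, using the generator \((\ee(b^*/n),\ee(1/n))\) for the second. The sum in \eqref{eq:rho-fixed} is \(4Nn\,R(Y,\chi)\), as required.

For type (S), the elements acting trivially on \(C\) are the powers of \(h\). For \(0<l<m\), the element \(h^l\) fixes \(C\times S^2\) and acts on its normal line by \(\ee(l/m)\). The Chern class of this line has square \(2e'N'\), and \(L(C\times S^2)=1\). Thus \(\Lambda(h^l)=e'N'C_2(l/m)\). By \eqref{eq:fourier-center}, these elements contribute
\[
\frac83e'N'm^3\,\overline B_3(\beta_0)=4N|\Gamma|\cdot\Bigl(-\frac23e\,\overline B_3(\beta_0)\Bigr).
\]
Every other element has only isolated fixed points in \(Q\), and they lie on \(C\) over the orbifold points. There are \(|\Gamma|/(mn_i)\) points of \(C\) over the \(i\)-th orbifold point. The stabilizer of each is cyclic of order \(mn_i\), generated by a conjugate of \(h_i\). By \eqref{eq:chart}, this generator acts by \(\ee(1/(mn_i))\) on the fiber of \(Q\) and by \(\ee(a_i^*/n_i)\) on the tangent line of \(C\). The circle has weights one and zero on these lines. By \eqref{eq:fourier-arm}, the points over the \(i\)-th orbifold point contribute
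\[
\frac{|\Gamma|}{mn_i}\cdot N'\cdot4m^2n_i\,S(n_i,a_i^*;\beta_i)=4N|\Gamma|\,S(n_i,a_i^*;\beta_i).
\]
The sum in \eqref{eq:rho-fixed} is therefore \(4N|\Gamma|\,R(Y,\chi)\).
\end{proof}

\section{Positivity at the canonical character}\label{sec:canonical}

We evaluate \(R(Y,\kappa)\) and use the identities \eqref{eq:identities} to eliminate the Dedekind sums.

\begin{theorem}\label{thm:positive}
Let \(Y\) be the link of a nonsmooth normal surface germ, other than \(\frac14(1,1)\), which admits a QHD smoothing. Then \(R(Y,\kappa)>0\).
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:structure}, the singularity is cyclic or has three or four arms. These cases are Propositions~\ref{prop:cyclic}, \ref{prop:three}, and~\ref{prop:four}, proved below.
\end{proof}

\subsection{The contribution of an arm}

Let \(s(a,n)=\sum_{k\bmod n}\saw{k/n}\saw{ak/n}\) be the Dedekind sum. Recall that \(s(a,n)=s(a^*,n)\) and that, for \(n/a=[b_1,\ldots,b_\ell]\),
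\begin{equation}\label{eq:dedekind}
12s(a,n)=\sum_j(b_j-3)+\frac{a+a^*}{n};
\end{equation}
see~\cite{HZ}.

\begin{lemma}\label{lem:arm}
Let \(0<b<n\) be coprime, and let \(-1\le\alpha\le1\). Then
\[
S(n,b;\alpha-b)=\frac{n^2-1}{6n}-\frac{b(n-b)}{2n}-\alpha\Bigl(2s(b,n)+\frac{b-1}n\Bigr)+\min\{\alpha,0\}\Bigl(1-\frac2n\Bigr).
\]
\end{lemma}

\begin{proof}
Put \(a=b^*\), and substitute \(v\equiv-1-ak\). This gives
\[
S(n,b;\alpha-b)=-n\sum_{k=0}^{n-1}\saw{\frac{1+ak}n}\overline B_2\Bigl(\frac{k+\alpha}n\Bigr).
\]
Here \(\overline B_2\) agrees with \(B_2\), except when \(k=0\) and \(\alpha<0\). In that case \(\overline B_2(\alpha/n)=B_2(\alpha/n)+2\alpha/n\), which produces the last term of the formula. For the sum with \(B_2\), use
\[
\saw{\frac{1+ak}n}=\saw{\frac{ak}n}+\frac1n-\frac{\delta_{k,0}+\delta_{k,n-b}}2.
\]
We have \(B_2((k+\alpha)/n)=B_2(k/n)+(2\alpha/n)B_1(k/n)+\alpha^2/n^2\). Since \(\saw{ak/n}\) is odd in \(k\), the first summand contributes \(-2\alpha s(b,n)\). By the multiplication formula for \(B_2\), the second contributes \(-B_2(\alpha)/n\). The third contributes
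\[
\frac n2\Bigl(B_2\Bigl(\frac\alpha n\Bigr)+B_2\Bigl(\frac{b-\alpha}n\Bigr)\Bigr)=\frac{\alpha^2-\alpha b}n-\frac{b(n-b)}{2n}+\frac n6.
\]
Adding the three contributions proves the lemma.
\end{proof}

\subsection{The cyclic case}

\begin{proposition}\label{prop:cyclic}
For the link of \(\frac1{p^2}(1,pq-1)\),
\[
R(Y,\kappa)=\frac{p^2-1}3-q(p-q)\ge\frac{p^2-4}{12}.
\]
\end{proposition}

\begin{proof}
Put \(n=p^2\) and \(b=pq-1\), so that \(b^*=p(p-q)-1\). The continued fraction of \(n/b\) arises from \([4]\) by repeatedly increasing one end by one and appending a \(2\) at the other~\cite{Wahl,KSB}. Hence \(\sum_j(b_j-3)=1\), and \eqref{eq:dedekind} gives \(2s(b,n)=(1-1/n)/3\). Also
\[
\frac{b(n-b)}n=q(p-q)+\frac{2q}p-1-\frac1n,\qquad \frac{b+1}n=\frac qp.
\]
Lemma~\ref{lem:arm} with \(\alpha=-1\) now gives
\[
S(n,b;-1-b)=\frac{p^2-1}6-\frac{q(p-q)}2.
\]
Replacing \(q\) by \(p-q\) gives the same value for \(S(n,b^*;-1-b^*)\). The equality follows from \eqref{eq:kappa-lens}, and the inequality from \(q(p-q)\le p^2/4\).
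\end{proof}

\subsection{The noncyclic formula}

For the rest of this section, \((V,0)\) is noncyclic and admits a QHD smoothing. Put \(\delta=1-\alpha\), so that \(0<\delta\le1\). The second identity in \eqref{eq:identities} and the definition of \(\eta\) give
\begin{equation}\label{eq:constraints}
\sum_i\frac{a_i^*-1}{n_i}=\eta\delta,\qquad \sum_i\frac{a_i^*-\alpha}{n_i}=(t-2)\delta.
\end{equation}

\begin{lemma}\label{lem:formula}
Put \(H_i=n_i-3a_i^*+3a_i^*(a_i^*-\alpha)/n_i\). Then
\[
6R(Y,\kappa)=\sum_iH_i-(t-2)(1-3\alpha)-5\alpha.
\]
\end{lemma}

\begin{proof}
Equations \eqref{eq:dedekind} and \eqref{eq:identities} give \(12\sum_is(a_i,n_i)=5-e-\eta\alpha\). Since \(e\alpha=\eta\), we have \(4eB_3(\alpha)=\eta(4\alpha^2-6\alpha+2)\). By \eqref{eq:kappa-seifert}, Lemma~\ref{lem:arm}, and \eqref{eq:constraints},
\begin{align*}
6R(Y,\kappa)={}&-\eta(4\alpha^2-6\alpha+2)+\sum_i\Bigl(n_i-\frac1{n_i}-3a_i^*+\frac{3(a_i^*)^2}{n_i}\Bigr)\\
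&-\alpha(5-e-\eta\alpha)-6\eta\alpha(1-\alpha)\\
={}&\sum_i\Bigl(n_i-3a_i^*+\frac{3(a_i^*)^2}{n_i}\Bigr)-(t-2)-5\alpha+3\eta\alpha^2.
\end{align*}
Substitute \(\eta\alpha=t-2-\sum_ia_i^*/n_i\) in the last term.
\end{proof}

\subsection{Three arms}

\begin{proposition}\label{prop:three}
If \(t=3\), then \(R(Y,\kappa)>0\).
\end{proposition}

\begin{proof}
Put \(\lambda=9/\delta-3\) and \(c_i=a_i^*-1\ge0\). The inequality of arithmetic and geometric means gives
\[
H_i+\lambda\frac{a_i^*-\alpha}{n_i}=n_i+\frac{(3c_i+9/\delta)(c_i+\delta)}{n_i}-3c_i-3\ge U(c_i),
\]
where \(U(c)=2\sqrt{(3c+9/\delta)(c+\delta)}-3c-3\). Sum over the arms, and use \eqref{eq:constraints} and Lemma~\ref{lem:formula}. We obtain
\begin{equation}\label{eq:three-bound}
6R(Y,\kappa)\ge\sum_{i=1}^3U(c_i)-12+5\delta.
\end{equation}
Since \(\delta+3/\delta\ge4\), for \(c\ge0\) we have
\[
4(3c+9/\delta)(c+\delta)\ge12c^2+48c+36\ge(3c+6)^2.
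\]
Thus \(U(c)\ge3\). If all \(c_i\) vanish, then \eqref{eq:constraints} gives \(\eta=0\), so \(\delta=1\), and \eqref{eq:three-bound} gives \(6R(Y,\kappa)\ge2\).

Otherwise some \(c_i\ge1\). By \eqref{eq:three-bound}, it suffices to prove \(U(c)>6-5\delta\) for \(c\ge1\). We compute
\[
4(3c+9/\delta)(c+\delta)-(3c+9-5\delta)^2=3c^2+c\Bigl(42\delta+\frac{36}\delta-54\Bigr)-45+90\delta-25\delta^2.
\]
The coefficient of \(c\) is positive, so the right side is at least its value at \(c=1\). That value is
\[
132\delta-25\delta^2+\frac{36}\delta-96\ge107\delta+\frac{36}\delta-96\ge12\sqrt{107}-96>0.\qedhere
\]
\end{proof}

\subsection{Four arms}

\begin{proposition}\label{prop:four}
If \(t=4\), then \(R(Y,\kappa)>0\).
\end{proposition}

\begin{proof}
Order the arms as in Theorem~\ref{thm:structure}, and put \(\nu=n_1+n_2+n_3-9\). The reciprocals of \(n_1,n_2,n_3\) sum to one, so \(H_1+H_2+H_3=\nu+3\delta\). Equation \eqref{eq:constraints} gives \((a_4^*-\alpha)/n_4=\delta\), that is, \(a_4^*=1+(n_4-1)\delta\). Hence
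\[
H_4=n_4-3a_4^*(1-\delta)=(n_4-1)(1-3\delta+3\delta^2)-2+3\delta.
\]
By Lemma~\ref{lem:formula},
\[
6R(Y,\kappa)=\nu-3+5\delta+(n_4-1)(1-3\delta+3\delta^2).
\]
Since \(1-3\delta+3\delta^2>0\), the lower bounds for \(n_4\) give
\[
\begin{array}{c|c|c|c}
(n_1,n_2,n_3)&\nu&n_4\ge&6R(Y,\kappa)\ge\\ \hline
(3,3,3)&0&7&18\delta^2-13\delta+3\\
(2,4,4)&1&5&12\delta^2-7\delta+2\\
(2,3,6)&2&3&6\delta^2-\delta+1.
\end{array}
\]
Each of the three quadratics has negative discriminant, and is therefore positive.
\end{proof}

\section{Smoothings of index at most two}\label{sec:index-two}

Twists along lens spaces have finite order up to homotopy. When \(\pi_1(F)\cong\mathbb{Z}/2\), surgery theory improves this to finite order up to pseudo-isotopy.

\begin{lemma}\label{lem:homotopy}
If \(Y\) is of type \textup{(L)}, then a positive power of the twist of \(Y\times[0,1]\) is homotopic to the identity relative to the boundary.
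\end{lemma}

\begin{proof}
Let \(\mathcal{M}\) be the space of \(\mu_n\)-equivariant maps \(S^3\to S^3\). It is the space of sections of an oriented \(S^3\)-bundle over \(Y\). By obstruction theory, \(\pi_1(\mathcal{M},\mathrm{id})\) is an extension of a subgroup of \(H^2(Y,\pi_3(S^3))\) by a quotient of \(H^3(Y,\pi_4(S^3))\). Both groups are finite. Hence a positive multiple of the loop of scalars has a based null-homotopy in \(\mathcal{M}\). It descends to maps \(f_{s,u}\colon Y\to Y\), where \(s\) is the loop parameter, and \((y,s)\mapsto(f_{s,u}(y),s)\) is the required homotopy.
\end{proof}

\begin{proposition}\label{prop:index-two}
Let \(\pi\) be as in Theorem~\ref{main:order}, with \(r\le2\). Then a nonzero power of \(\varphi\) is pseudo-isotopic to the identity.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:structure}, \(\pi\) is a \(\mathbb{Q}\)-Gorenstein smoothing of a quotient singularity. If \(r=1\), this is a rational double point, and \(\varphi\) has finite order by Brieskorn~\cite{Brieskorn}. Let \(r=2\). By Proposition~\ref{prop:twists} and Lemma~\ref{lem:homotopy}, we have \(\pi_1(F)\cong\mathbb{Z}/2\), and a positive power \(\psi\) of \(\varphi\) is homotopic to the identity relative to \(\partial F\).

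Put \(P=F\times[0,1]\). For every \(k\ge1\), a homotopy from the identity to \(\psi^k\) defines a homotopy equivalence \(f_k\colon P\to P\). On the boundary it is a homeomorphism, equal to \(\psi^k\) on \(F\times\{1\}\) and to the identity elsewhere. The Whitehead group of \(\mathbb{Z}/2\) is zero, so \(f_k\) represents an element of the simple topological structure set \(\mathcal{S}(P,\partial P)\).

Since \(\dim P=5\), the surgery exact sequence applies~\cite{KS,Wall}:
\[
L_6(\mathbb{Z}[\mathbb{Z}/2])\longrightarrow\mathcal{S}(P,\partial P)\longrightarrow[P/\partial P,G/\mathrm{Top}].
\]
The group on the left is \(\mathbb{Z}/2\) by \cite[Theorem~13A.1]{Wall}. In degrees at most five, the nonzero homotopy groups of \(G/\mathrm{Top}\) are \(\pi_2=\mathbb{Z}/2\) and \(\pi_4=\mathbb{Z}\). The set on the right is thus finite, because \(H^2(P,\partial P;\mathbb{Z}/2)\) and \(H^4(P,\partial P;\mathbb{Z})\cong H_1(F,\mathbb{Z})\) are finite. Hence \(\mathcal{S}(P,\partial P)\) is finite, and \(f_k\) and \(f_l\) represent the same element for some \(k>l\).

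This means that there is a homeomorphism \(\Psi\) of \(P\) such that \(f_l\circ\Psi\) is homotopic to \(f_k\) relative to \(\partial P\). On \(\partial P\) we have \(\Psi=f_l^{-1}f_k\). Therefore \(\Psi\) is a pseudo-isotopy from the identity to \(\psi^{k-l}\).
\end{proof}

\section{A degeneration of Godeaux surfaces}\label{sec:godeaux}

We apply Theorem~\ref{main:twist} to a projective surface over which the canonical character of a Milnor fiber extends.

\begin{proof}[Proof of Theorem~\ref{main:godeaux}]
Let \(\widetilde X_t\subset\mathbb{P}^3\) be the quintic in the statement. Each of its monomials is \(\mu_5\)-invariant. A singular point of \(\widetilde X_0\) satisfies
\[
x_1^2x_3x_4=0,\qquad x_2=0,\qquad x_1^3x_4+5x_3^4=0,\qquad x_1^3x_3+5x_4^4=0.
\]
These equations force \(x_2=x_3=x_4=0\). Thus \(o=[1:0:0:0]\) is the only singular point. In the chart \(x_1=1\), the coordinates \((x_3,x_4,x_2)\) have weights \((2,3,1)\), which become \((1,-1,3)\) on replacing the generator of \(\mu_5\) by its cube. Apply the equivariant Morse lemma to \(x_3x_4+x_3^5+x_4^5\). Near the image of \(o\), the family \(X_t\) becomes
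\[
\{xy=z^5+t\}/\mu_5(1,-1,3).
\]
This is the QHD smoothing of \(\frac1{25}(1,14)\), with \((p,q)=(5,3)\).

The fixed points of \(\mu_5\) in \(\mathbb{P}^3\) are the four coordinate points. Only \(o\) lies on \(\widetilde X_0\), and none lies on \(\widetilde X_t\) for \(t\ne0\). Hence \(X_0\) has one singular point, and for small \(t\ne0\) the surface \(X_t\) is the free quotient of a smooth quintic, that is, a Godeaux surface.

The family is a smooth fiber bundle outside a Milnor ball at the singular point. Its monodromy is therefore the local monodromy on the Milnor fiber \(F\subset X_t\), extended by the identity. By Proposition~\ref{prop:twists}, a nonzero power of it is isotopic to a positive power of the twist along the link \(Y\) of \(\frac1{25}(1,14)\). By Lemma~\ref{lem:homotopy}, a further power is homotopic to the identity.

The covering \(\widetilde X_t\to X_t\) restricts to the canonical cover of \(F\), so \(\kappa\) extends to \(X_t\). Proposition~\ref{prop:cyclic} gives \(R(Y,\kappa)=2\). By Theorem~\ref{main:twist}, no nonzero power of the monodromy is pseudo-isotopic to the identity. A topological filling after a base change of degree \(k\) would make the \(k\)-th power isotopic to the identity, so no such filling exists.
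\end{proof}

\end{document}
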